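# A short proof of the Conrey–Farmer–Wallace theorem on Hecke polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrey, Farmer and Wallace proved that if one Hecke polynomial of level one and weight $k$ is irreducible with full Galois group, then so is that of $T_p$ for every prime $p$ with $p\not\equiv\pm1 \pmod 5$ or $p\not\equiv\pm1\pmod 7$. We prove this by differentiating the Eisenstein series of weights 4, 6 and 8. The proof needs no trace formula, no classification of eigenforms modulo $\ell$, and no machine computation. The same idea works modulo every prime $\ell$ with $5\le \ell\le k/4-2$.

## 1. Introduction

Let $M_k$ and $S_k$ be the spaces of modular forms and cusp forms of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$. Put $d=\dim S_k$, and let $T_{n,k}(x)$ be the characteristic polynomial of the Hecke operator $T_n$ on $S_k$. It has *full Galois group* if its Galois group over $\mathbb Q$ is the symmetric group $\mathfrak S_d$. Maeda's conjecture predicts that $T_{p,k}$ is irreducible with full Galois group for every prime $p$.

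**Theorem 1** (Conrey–Farmer–Wallace [CFW]). *Suppose that $T_{n,k}$ is irreducible and has full Galois group for some $n$. Then the same holds for $T_{p,k}$ for every prime $p$ such that $p\not\equiv\pm1\pmod 5$ or $p\not\equiv\pm1\pmod 7$.*

### Previous work

The proof in [CFW] uses Galois theory to reduce the theorem to showing that $T_p$ is not a scalar. It then determines the complete factorization of $T_{p,k}$ modulo 5 and 7, for all $p$ and $k$. That step has three ingredients:

1. periodicity of the factors as $k$ varies, proved with the Eichler–Selberg trace formula;
2. Serre's classification of eigenforms modulo small primes, which leaves one $p$ to treat in each residue class;
3. a computer calculation of 26 periodic sequences of eigenvalues.

As [CFW] records, Serre pointed out that the periodicity also follows from an isomorphism of Hecke modules, up to twist, between graded pieces of the weight filtration modulo $\ell$ (see [J]). The original argument with this shortcut is the simplest earlier proof that I know. For recent work on such periodicity, see [BV].

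Later results treat other sets of primes. Baba and Murty [BM] showed that if $T_{p,k}$ is irreducible for one prime, then it is irreducible for a set of primes of density one. Under the hypothesis of Theorem 1, Ahlgren [A] obtained its conclusion for all $p\le 4{,}000{,}000$, using a criterion on Fourier coefficients and machine computation. Neither result covers every prime in a residue class, so neither implies Theorem 1.

A preprint of Bengoechea [B] announces the conclusion for all primes. In weight 24 this amounts to the Lehmer-type assertion that no coefficient of $\Delta^2$ of prime index vanishes. I have not seen its proof, I know of no published version, and I do not use it.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It removes all three ingredients above. To show that $T_p$ is not a scalar, it suffices to exhibit two cusp forms $q+\cdots$ with different $p$-th coefficients. Modulo 5 and 7, derivatives of Eisenstein series supply such pairs. Three pairs, checked by hand, cover all weights and all the primes in the theorem. No Hecke polynomial is computed.

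The tools are classical. Lemma 1 is the Galois-theoretic reduction of [CFW, Proposition 2], reproved here in a few lines. The use of the first and $p$-th coefficients to test $T_p$ is as in [A]. Lemma 2 is the first basic property of the operator $\theta$ of Ramanujan, Serre and Swinnerton-Dyer [SD], and it too is proved in full.

As a by-product, Section 3 gives the following extension. It would follow from the announcement in [B], but I know of no earlier proof.

**Theorem 2.** *Under the hypothesis of Theorem 1, its conclusion holds for every prime $p$ such that $p\not\equiv0,\pm1\pmod\ell$ for some prime $\ell$ with $5\le\ell\le k/4-2$. In particular, for fixed $\varepsilon>0$ and sufficiently large $k$, it holds for all primes $p\le e^{(1/8-\varepsilon)k}$.*

### Background

Write $f=\sum a_m(f)q^m$, where $q=e^{2\pi iz}$. The proof of Theorem 1 uses only the following facts about modular forms, all found in [S, Chapter VII].

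* **(F1)** We have $d\ge2$ exactly when $k$ is even and either $k=24$ or $k\ge28$.
* **(F2)** The space $S_k$ has a basis of forms with rational coefficients. The Hecke operators commute, preserve rationality of coefficients, and satisfy $a_1(T_mf)=a_m(f)$.
* **(F3)** For even $w\ge4$, the Eisenstein series
$$G_w=-\frac{B_w}{2w}+\sum_{m\ge1}\sigma_{w-1}(m)q^m$$
lies in $M_w$. For $w=4,6,8$ its constant term is $\frac1{240},\,-\frac1{504},\,\frac1{480}$ respectively.

## 2. Proof of Theorem 1

There is nothing to prove if $d\le1$, so assume $d\ge2$.

**Lemma 1.** *If $T_{n,k}$ is irreducible with full Galois group, and $T_p$ is not a scalar on $S_k$, then $T_{p,k}$ is irreducible with full Galois group.*

*Proof.* Let $V$ be the $d$-dimensional $\mathbb Q$-space of forms in $S_k$ with rational coefficients. The algebra $K=\mathbb Q[T_n]\subset\operatorname{End}V$ is a field of degree $d$, so $V$ is one-dimensional over $K$. Since $T_p$ is $K$-linear, it lies in $K$.

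The point stabilizer $\mathfrak S_{d-1}$ is a maximal subgroup of $\mathfrak S_d$, so the only subfields of $K$ are $\mathbb Q$ and $K$. As $T_p\notin\mathbb Q$, it generates $K$. Its minimal polynomial is therefore irreducible of degree $d$, and so equals $T_{p,k}$. The splitting field is the Galois closure of $K$, which has degree $d!$. ∎

It remains to show that $T_p$ is not a scalar. Choose $\ell\in\{5,7\}$ with
$$p\not\equiv0,\pm1\pmod\ell. \tag{1}$$
For $p\neq5,7$ this is possible by hypothesis. For $p=5$ take $\ell=7$, and for $p=7$ take $\ell=5$.

Let $\widetilde M_w,\widetilde S_w\subset\mathbb F_\ell[[q]]$ consist of the reductions of those forms in $M_w$, $S_w$ whose coefficients are rational with denominators prime to $\ell$. Put
$$\theta=q\frac{d}{dq}=\frac1{2\pi i}\frac{d}{dz},\qquad\text{so that}\quad a_m(\theta f)=m\,a_m(f).$$

**Lemma 2.** *We have $\widetilde S_w\subset\widetilde S_{w+\ell-1}$ and $\theta\widetilde M_w\subset\widetilde S_{w+\ell+1}$.*

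*Proof.* There is a form $E\in M_{\ell-1}$ with $E\equiv1\pmod\ell$, namely $240\,G_4$ for $\ell=5$ and $-504\,G_6$ for $\ell=7$. Multiplication by $E$ gives the first inclusion.

For the second, let $f\in M_w$ have $\ell$-integral coefficients, and form the Rankin–Cohen bracket
$$F=w\,f\,\theta E-(\ell-1)\,E\,\theta f .$$
If $\gamma\in\mathrm{SL}_2(\mathbb Z)$ has bottom row $(u,v)$, then differentiating $f(\gamma z)=(uz+v)^wf(z)$ gives
$$(\theta f)(\gamma z)=(uz+v)^{w+2}\Big(\theta f(z)+\frac{u}{2\pi i\,(uz+v)}\,w f(z)\Big).$$
The same formula holds for $E$, with $\ell-1$ in place of $w$. The extra terms cancel in $F$, so $F$ is modular of weight $w+\ell+1$. It has no constant term, and $F\equiv\theta f\pmod\ell$. ∎

Call $(g,h)$ a *separating pair of weight $k$* if
$$g,h\in\widetilde S_k,\qquad a_1(g)=a_1(h)=1,\qquad a_p(g)\ne a_p(h).$$

**Step 1. If there is a separating pair of weight $k$, then $T_p$ is not a scalar on $S_k$.** Suppose $T_p=\lambda$, and let $f\in S_k$ reduce to $g$. By (F2), $\lambda=a_p(f)/a_1(f)$. This number is $\ell$-integral and reduces to $a_p(g)$. Likewise it reduces to $a_p(h)$, a contradiction.

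**Step 2. Three separating pairs.** By (F3), $G_6$ can be reduced modulo 5, and $G_4,G_8$ can be reduced modulo 7. For these reductions and $j\ge1$, Lemma 2 gives
$$\theta^jG_w\in\widetilde S_{w+j(\ell+1)},\qquad a_1(\theta^jG_w)=1,\qquad a_p(\theta^jG_w)=p^j(1+p^{w-1}). \tag{2}$$
Using $p^{\ell-1}=1$ in $\mathbb F_\ell$, we obtain the following table.

| $\ell$ | $g$ | $h$ | weights of $g,h$ | $a_p(g)-a_p(h)$ in $\mathbb F_\ell$ |
|---|---|---|---|---|
| 5 | $\theta^3G_6$ | $\theta G_6$ | 24, 12 | $(p^3+p^4)-(p+p^2)=p(p-1)(p+1)^2$ |
| 7 | $\theta G_4$ | $\theta^2G_8$ | 12, 24 | $(p+p^4)-(p^2+p^3)=p(p-1)^2(p+1)$ |
| 7 | $\theta^3G_4$ | $\theta G_8$ | 28, 16 | $(p^3+1)-(p+p^2)=(p-1)^2(p+1)$ |

In each row the two weights differ by 12, a multiple of $\ell-1$. By Lemma 2, both series therefore lie in the space of the larger weight. The last entry is nonzero by (1). So there is a separating pair of weight 24 if $\ell=5$, and there are separating pairs of weights 24 and 28 if $\ell=7$.

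**Step 3. All weights.** Let $(g,h)$ be a separating pair of weight $w$. By Lemma 2 it is also one of weight $w+\ell-1$. Moreover $(\theta g,\theta h)$ is one of weight $w+\ell+1$, because $\theta$ fixes $a_1$ and multiplies $a_p$ by $p\neq0$.

* For $\ell=5$, steps of 4 and 6 lead from 24 to every even $k\ge28$.
* For $\ell=7$, a step of 8 leads from 24 to 32. Steps of 6 then lead from 24, 28 and 32 to every even $k\ge28$.

By (F1), there is thus a separating pair in every weight with $d\ge2$. Step 1 and Lemma 1 complete the proof of Theorem 1. ∎

## 3. Other moduli: proof of Theorem 2

This section is not needed for Theorem 1. Let $\ell\ge5$ be prime. We use two classical facts about Bernoulli numbers [IR, Chapter 15]:

* $B_{\ell-1}$ has $\ell$-adic valuation $-1$;
* $B_w/w$ is $\ell$-integral for every positive even $w$ not divisible by $\ell-1$.

By the first fact, the multiple of $G_{\ell-1}$ with constant term 1 is congruent to 1 modulo $\ell$. Hence Lemma 2 and Step 1 hold for $\ell$, with the same proofs. By the second fact, (2) holds for every even $w\ge4$ not divisible by $\ell-1$.

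Now let $k\ge4\ell+8$ be even, and let $p\not\equiv0,\pm1\pmod\ell$. For $1\le j\le4$ put
$$w_j=k-j(\ell+1),\qquad \lambda_j=p^j+p^{k-1-j}\in\mathbb F_\ell .$$
Then $w_j\ge4$ and $w_j\equiv k-2j\pmod{\ell-1}$. We claim that each of $\lambda_2,\lambda_3,\lambda_4$ equals $a_p(g)$ for some $g\in\widetilde S_k$ with $a_1(g)=1$.

If $\ell-1$ does not divide $k-2j$, take $g=\theta^jG_{w_j}$ and apply (2). If $\ell-1$ divides $k-2j$, then it does not divide $k-2(j-1)$, and $\lambda_j=p^j+p^{j-1}=\lambda_{j-1}$. In that case take $g=\theta^{j-1}G_{w_{j-1}}$. This proves the claim.

Next,
$$\lambda_j-\lambda_{j-1}=p^{j-1}(p-1)(1-p^{k-2j}).$$
So $\lambda_2=\lambda_3=\lambda_4$ would force $p^{k-6}=p^{k-8}=1$, and hence $p^2=1$ in $\mathbb F_\ell$, which is excluded. Thus there is a separating pair of weight $k$. Step 1 and Lemma 1 give the first assertion of Theorem 2.

Finally, put $X=k/4-2$, and suppose the conclusion fails for a prime $p$. Then every prime $\ell\ne p$ with $5\le\ell\le X$ divides $p^2-1$. By the prime number theorem,
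$$p^2>\frac1X\prod_{5\le\ell\le X}\ell=e^{(1/4+o(1))k}\qquad(k\to\infty).$$
This gives the second assertion. ∎
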